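\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathcal S}
\newcommand{\TXa}{\T_X^a}
\newcommand{\TXY}{\T_{XY}^a}
\newcommand{\EXa}{\mathcal E_X^a}
\newcommand{\Rw}{\mathcal R}
\newcommand{\Cl}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\ch}{\mathfrak c}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\idrank}{\operatorname{idrank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\St}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
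\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\title{Ideals and minimal generating sets of variants\\ of finite full transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a map $a:Y\to X$ between finite sets, the sandwich semigroup $\TXY$ consists of all maps
$X\to Y$ under the operation $f\star g=fag$. When $X=Y$ it is a variant $\TXa$ of the full
transformation semigroup. Dolinka and East found the ranks of $\TXa$, of its regular part
$\Reg(\TXa)$, and of the ideals of $\Reg(\TXa)$. We prove a single formula that contains these
results and gives the rank of every ideal of $\TXY$, indeed of every ideal of every subsemigroup
containing the regular elements. In the same generality we classify and count the generating sets
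of minimum size, a problem that was left open for $\Reg(\TXa)$. For $\Reg(\TXa)$ and its ideals we
also give asymptotic counts, with an exponentially small relative error that is uniform in all
parameters.
\end{abstract}

\section{Introduction}\label{sect:intro}

Howie \cite{Howie1966} proved that every non-invertible transformation of a finite set is a product
of idempotents. He later showed that the smallest idempotent generating sets of the semigroup of all
such transformations correspond to strongly connected tournaments \cite{Howie1978}, which had been
counted by Moon and Moser \cite{MM} and Wright \cite{Wright}. Howie and McFadden \cite{HM} then found
the rank (least size of a generating set) and the idempotent rank of each proper ideal of the full
transformation semigroup $\T_X$. Arbitrary generating sets of these ideals were described by means of
digraphs in \cite{AABK,AB}. The use of graphs in such problems goes back to Graham \cite{Graham};
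see \cite{EG,Gray} for more recent developments.

The \emph{variant} $\TXa$ is the set $\T_X$ with the operation $f\star g=fag$, where $a\in\T_X$ is
fixed; see \cite{Hickey} and \cite[Chapter 13]{GM}. Dolinka and East \cite{DE} calculated the ranks
of $\TXa$, of its regular part $P=\Reg(\TXa)$, of its idempotent generated subsemigroup $\EXa$, and
of the ideals of $P$. The first three calculations were extended to the sandwich semigroups $\TXY$
in \cite{S1,S2}. Later work has treated minimum degrees \cite{CEFMPQ} and the congruences of $P$
\cite{DER}.

Two questions remain from this programme, and we know of no earlier answer to either. The first
concerns the ideals of $\TXa$ itself. Unlike those of $P$, they are far from forming a chain, and
they are usually not regular. What are their ranks? The second concerns the generating sets of
minimum size. The idempotent ones were counted for $\EXa$ in \cite{DE}, but no count was given for
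the ideals of $P$, and the problem for $P$ was described as ``virtually unassailable''
\cite[Remark 5.20]{DE}.

The article is arranged as follows. Section \ref{sect:T} collects the results we quote.
Section \ref{sect:sandwich} introduces the \emph{admissible} subsemigroups of $\TXY$, a class that
includes all ideals of $\TXY$ and all ideals of $P$. In Section \ref{sect:rank} we prove the main
result, which gives the rank and all minimal generating sets of an admissible subsemigroup
(Theorem \ref{thm:main}). The rank formulae of \cite[Theorems 4.6, 5.18 and 7.4]{DE} are special
cases. Section \ref{sect:ideals} answers the first question (Theorem \ref{thm:ideals}), with a closed
formula for the ideals defined by a bound on the size of the image (Theorem \ref{thm:Km}).
Section \ref{sect:count} answers the second: we count the minimal generating sets of every admissible
subsemigroup (Theorem \ref{thm:count}), and give simpler formulae for $P$, its ideals, and $\EXa$
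(Theorems \ref{thm:countP}, \ref{thm:countI} and \ref{thm:countE}). These exact answers are not
closed forms. They involve alternating sums or Hall's Eulerian function of a symmetric group, and for
$P$ the latter is unavoidable. Section \ref{sect:asymp} therefore gives asymptotic formulae that
involve neither (Theorem \ref{thm:random} and Corollary \ref{cor:asymp}). These cover the ideals of
$\T_X$ as well, and extend the theorem of Moon and Moser that almost all tournaments are strongly
connected.

\section{Transformation semigroups}\label{sect:T}

This section fixes notation and states the results from the literature that we use.

All sets are finite, ideals are non-empty, and maps are composed from left to right. The subsemigroup
generated by $U$ is $\gen U$. As in \cite{DE}, a \emph{minimal} generating set is one of least
cardinality. We write $\im(f)$ and $\ker(f)$ for the image and kernel of a map, and
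$\rank(f)=|\im(f)|$. The number of classes of an equivalence $\pi$ is $\|\pi\|$, and $\St nm$ is a
Stirling number of the second kind.

Let $|A|=r$, let $\Sym_A$ be the symmetric group on $A$, and put
$I_m=\{\gamma\in\T_A:\rank(\gamma)\le m\}$. The following facts are standard \cite{GM}.
\begin{itemize}
\item[(T1)] If $\gamma_1,\dots,\gamma_k\in\T_A$ have rank $m$, then their product has rank $m$ if and
only if $\im(\gamma_i)$ is a cross-section of $\ker(\gamma_{i+1})$ for all $i<k$. The product then
has kernel $\ker(\gamma_1)$ and image $\im(\gamma_k)$.
\item[(T2)] If $\rank(\beta)\le\rank(\gamma)$, then $\beta\in\T_A\gamma\T_A$.
\item[(T3)] For $r\ge2$, a subset generates $\T_A$ if and only if it contains a generating set of
$\Sym_A$ and an element of rank $r-1$.
\end{itemize}

\begin{thm}[Howie and McFadden \cite{HM}]\label{thm:HM}
If $1\le m<r$, then $I_m$ is generated by its idempotents of rank $m$. If $2\le m<r$, then
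$\rank(I_m)=\idrank(I_m)=\St rm$. \qed
\end{thm}

A strong component of a digraph is \emph{initial} if no arc enters it, and \emph{terminal} if no arc
leaves it. A component may be both.

\begin{thm}[Eswaran and Tarjan \cite{ET}]\label{thm:ET}
Suppose a digraph is not strongly connected, and has $s$ initial and $t$ terminal components. The
least number of new arcs that make it strongly connected is $\max(s,t)$. \qed
\end{thm}

Let $\mu(H)=\mu(H,\Sym_A)$ be the M\"obius function of the subgroup lattice of $\Sym_A$. By
Hall \cite{Hall}, the number of ordered $k$-tuples that generate $\Sym_A$ is
\[
\varphi_k(r)=\sum_{H\le\Sym_A}\mu(H)|H|^k .
\]
Dixon \cite{Dixon} proved that $\varphi_2(r)/r!^2\to3/4$ as $r\to\infty$. Since $\varphi_2(r)>0$ for
all $r$, there is an absolute constant $c_0>0$ with
\begin{equation}\label{eq:Dixon}
\varphi_2(r)\ge c_0\,r!^2\qquad\text{for all $r$.}
\end{equation}

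Finally, for $1\le m<r$, the \emph{Johnson graph} has as vertices the $b=\binom rm$ subsets of $A$ of
size $m$, two being adjacent if they share $m-1$ points. It is connected, and its least positive
Laplace eigenvalue is $r$; see \cite{BH}. Applying this to the characteristic vector of a set of
vertices gives the following.

\begin{lemma}\label{lem:Johnson}
At least $rc(b-c)/b$ edges of the Johnson graph leave any set of $c$ vertices. \qed
\end{lemma}

\section{Sandwich semigroups}\label{sect:sandwich}

In this section we describe the products in $\TXY$ and define the subsemigroups to be studied.

Fix non-empty sets $X,Y$ and a map $a:Y\to X$. Put
\[
p=|X|,\qquad q=|Y|,\qquad A=\im(a),\qquad r=|A|,\qquad \lambda_x=|xa^{-1}|\quad(x\in A).
\]
The semigroup $\T=\TXY$ consists of all maps $X\to Y$, with $f\star g=fag$. For $f\in\T$ define
\[
\ol f=(fa)|_A\in\T_A,\qquad \kappa(f)=\ker(fa),\qquad \iota(f)=Af,\qquad \ell(f)=\rank(\ol f).
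\]
We call $\ell(f)$ the \emph{level} of $f$. It equals $|\iota(f)a|$, and also the number of
$\kappa(f)$-classes that meet $A$. The map $f\mapsto\ol f$ is a homomorphism $\T\to\T_A$, and we write
$\ol U$ for the image of a set $U$. For all $g,w,h\in\T$ we have
\begin{gather}
\kappa(g)\sub\ker(g\star h)\sub\kappa(g\star h),\qquad
\iota(g\star h)\sub\im(g\star h)\sub\iota(h),\label{eq:mono}\\
g\star w\star h=(ga)\,\ol w\,(h|_A).\label{eq:triple}
\end{gather}
We say that $g$ \emph{covers} an equivalence $\pi$ on $X$ if $\kappa(g)\sub\pi$, and that $g$
\emph{covers} a subset $B$ of $Y$ if $B\sub\iota(g)$. A set $U\sub\T$ covers whatever one of its
elements covers. By \eqref{eq:mono}, $U$ and $\gen U$ cover the same equivalences and subsets.

\begin{lemma}\label{lem:factor}
Let $f,g,h\in\T$, where $g$ covers $\ker(f)$ and $h$ covers $\im(f)$. Then there exists
$\gamma\in\T_A$, with $\rank(\gamma)=\rank(f)$, such that $f=g\star w\star h$ whenever $\ol w=\gamma$.
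\end{lemma}

\begin{proof}
For each $y\in\im(f)$ choose $y'\in A$ with $y'h=y$. Define $\gamma$ on $\im(ga)$ by
$(xga)\gamma=(xf)'$. This is well defined because $\kappa(g)\sub\ker(f)$. Extend $\gamma$ to $A$
without enlarging its image, and apply \eqref{eq:triple}.
\end{proof}

An equivalence on $X$ is \emph{saturated} if each of its classes meets $A$. A subset of $Y$ is
\emph{separated} if $a$ is injective on it. Note that $\kappa(f)=\ker(f)$ if and only if $\im(f)$ is
separated, and that $\iota(f)=\im(f)$ if and only if $\ker(f)$ is saturated. The regular elements of
$\T$ form the subsemigroup
\[
P=\{f:\ell(f)=\rank(f)\}=\{f:\text{$\ker(f)$ is saturated and $\im(f)$ is separated}\};
\]
see \cite[Proposition 4.1]{DE} and \cite{S2}. For $1\le m\le r$ put
\[
D_m^a=\{f\in P:\rank(f)=m\},\qquad I_m^a=\{f\in P:\rank(f)\le m\}.
\]
Let $\Rw_m$ be the set of saturated equivalences with $m$ classes, and $\Cl_m$ the set of separated
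subsets of size $m$. These index the $\mathscr R$- and $\mathscr L$-classes in $D_m^a$, so we call
them \emph{rows} and \emph{columns}. Their numbers are
\[
N_m=|\Rw_m|=m^{p-r}\St rm,\qquad M_m=|\Cl_m|=\sum_{C\sub A,\ |C|=m}\ \prod_{x\in C}\lambda_x .
\]
Given $\pi\in\Rw_m$ and $B\in\Cl_m$, the map $f\mapsto\ol f$ takes the $m!$ maps with kernel $\pi$ and
image $B$ bijectively to the elements of $\T_A$ with kernel $\pi|_A$ and image $Ba$. In particular,
for each $\gamma\in\T_A$ we may fix $\widetilde\gamma\in P$, of the same rank, that is mapped to
$\gamma$.

Write $B\perp\pi$ if $Ba$ is a cross-section of $\pi$. A map $f$ is idempotent if and only if $yaf=y$
for all $y\in\im(f)$. So there is one idempotent with kernel $\pi$ and image $B$ if $B\perp\pi$, and
none otherwise. Every row is related by $\perp$ to some column, and every column to some row.

\begin{defn}
The \emph{level} of a subsemigroup $S$ of $\T$ is the largest level of its elements. A subsemigroup
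of level $m$ is \emph{admissible} if it contains $I_m^a$.
\end{defn}

\begin{lemma}\label{lem:adm}
If $S'$ is a subsemigroup of $\T$ containing $P$, then every ideal $S$ of $S'$ is admissible.
\end{lemma}

\begin{proof}
Let $S$ have level $m$, choose $g\in S$ of level $m$, and let $f\in I_m^a$. Since $f$ covers its own
kernel and image, Lemma \ref{lem:factor} gives $\gamma\in I_m$ with $f=f\star w\star f$ whenever
$\ol w=\gamma$. By (T2) we have $\gamma=\beta_1\ol g\beta_2$ for some $\beta_1,\beta_2\in\T_A$. Hence
$f=f\star\widetilde\beta_1\star g\star\widetilde\beta_2\star f\in S$.
\end{proof}

\section{The rank of an admissible subsemigroup}\label{sect:rank}

Throughout this section $S$ is an admissible subsemigroup of level $m$, so that $\ol S=I_m$. Rows and
columns are members of $\Rw_m$ and $\Cl_m$. We identify the separate tasks that a generating set must
perform, and then count the elements needed for each.

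Let $Z=S\sm(S\star S)$ be the set of indecomposable elements. Then
\begin{equation}\label{eq:split}
S=Z\cup(Z\star Z)\cup(S\star S\star S),
\end{equation}
and by \eqref{eq:triple} the elements of $S\star S\star S$ have rank at most $m$. Also
$Z\cap P=\emptyset$, since Lemma \ref{lem:factor} expresses any $f\in S\cap P=I_m^a$ as
$f\star\widetilde\gamma\star f$ with $\widetilde\gamma\in I_m^a$.

Among all equivalences covered by $S$, take the minimal ones under inclusion. Let $\cK$ consist of
those that are neither saturated nor covered by $Z$. Likewise, among all subsets covered by $S$, take
the maximal ones, and let $\cB$ consist of those that are neither separated nor covered by $Z$. For
$\pi\in\cK$ and $B\in\cB$, let $G_\pi$ and $G_B$ be the sets of elements of $S$ that cover $\pi$ and
$B$, respectively.

\begin{lemma}\label{lem:G}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] If $\pi\in\cK$ and $k=\|\pi\|$, then $k\le m$, and $G_\pi$ consists of the
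$k!M_k$ maps with kernel $\pi$ and separated image.
\item[\textup{(ii)}] If $B\in\cB$ and $k=|B|$, then $k\le m$, and $G_B$ consists of the $k!N_k$ maps
with image $B$ and saturated kernel.
\end{itemize}
The sets $G_\pi$ and $G_B$ are pairwise disjoint, they are disjoint from $Z$ and from $P$, and their
elements have level less than $m$.
\end{lemma}

\begin{proof}
(i) Let $g\in G_\pi$. As $g\notin Z$, we have $g=g_1\star g_2$ with $g_1,g_2\in S$. Then
$\kappa(g_1)\sub\ker(g)\sub\kappa(g)\sub\pi$, and all four are equal by minimality. So $g$ has kernel
$\pi$ and separated image, and $k=|\im(g)a|\le|\iota(g_2)a|\le m$. Conversely, let $f$ have kernel
$\pi$ and separated image. Then $f$ covers $\pi$. Choose $h\in I_m^a$ with image $\im(f)$. By
Lemma \ref{lem:factor}, $f=g\star\widetilde\gamma\star h$ for some $\gamma\in I_m$, so $f\in S$.

(ii) Let $h=h_1\star h_2\in G_B$, with $h_1,h_2\in S$. Then
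$B\sub\iota(h)\sub\im(h)\sub\iota(h_2)$, with equality throughout by maximality. So $h$ has image $B$
and saturated kernel. Since $\kappa(h_1)\sub\ker(h)$, at least $k$ classes of $\kappa(h_1)$ meet $A$,
whence $k\le m$. Conversely, let $f$ have image $B$ and saturated kernel. Then $f$ covers $B$, and
$f=g\star\widetilde\gamma\star h\in S$, where $g\in I_m^a$ has kernel $\ker(f)$ and $\gamma\in I_m$.

The final assertions follow, because $\pi$ is not saturated and $B$ is not separated.
\end{proof}

\begin{prop}\label{prop:crit}
A subset $U$ of $S$ generates $S$ if and only if
\begin{itemize}
\item[\textup{(a)}] $Z\sub U$,
\item[\textup{(b)}] $U$ meets $G_\pi$ for each $\pi\in\cK$, and $G_B$ for each $B\in\cB$,
\item[\textup{(c)}] $U$ covers every row and every column, and
\item[\textup{(d)}] $\ol U$ generates $I_m$.
\end{itemize}
\end{prop}

\begin{proof}
The conditions are necessary, since $U$ and $\gen U$ cover the same things and $\ol S=I_m$. Suppose
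they hold.

We claim that $U$ covers everything that $S$ covers. Let $\pi$ be minimal among the equivalences
covered by $S$, so that $\pi=\kappa(g)$ for some $g\in S$. If $\pi$ is not saturated, then $U$ covers
it by (a) or (b). If it is saturated, then $\|\pi\|=\ell(g)\le m$. So $\pi$ is refined by a row, and
$U$ covers it by (c). Similarly, a maximal covered subset $\iota(g)$ is either dealt with by (a) or
(b), or is separated of size $\ell(g)\le m$ and so lies in a column. This proves the claim.

By (a) and \eqref{eq:split}, it remains to generate $f\in S\star S\star S$. By \eqref{eq:mono} and the
claim, there are $g,h\in U$ covering $\ker(f)$ and $\im(f)$. The map $\gamma$ of
Lemma \ref{lem:factor} has rank at most $m$. By (d), $\gamma=\ol w$ for some $w\in\gen U$, and then
$f=g\star w\star h\in\gen U$.
\end{proof}

When $m<r$, conditions (c) and (d) can be read from a digraph. For $U\sub S$, let $\Gamma(U)$ have
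vertex set $\Rw_m\sqcup\Cl_m$, with
\begin{itemize}
\item an arc $B\to\pi$ whenever $B\perp\pi$, and
\item an arc $\pi\to B$ whenever a single element of $U$ covers both $\pi$ and $B$.
\end{itemize}
If $g\in S$ covers a row $\pi$, then $\ell(g)=m$ and $\ker(\ol g)=\pi|_A$. If $g$ covers a column $B$,
then $\ell(g)=m$ and $\im(\ol g)=Ba$. Conversely, an element of level $m$ covers at least one row and
at least one column. An element $f$ of $D_m^a$ contributes just the arc $\ker(f)\to\im(f)$. For ideals
of $\T_X$, the next lemma is essentially the criterion of \cite{AABK,AB}.

\begin{lemma}\label{lem:digraph}
If $m<r$, then \textup{(c)} and \textup{(d)} both hold if and only if $\Gamma(U)$ is strongly
connected.
\end{lemma}

\begin{proof}
Suppose $\Gamma(U)$ is strongly connected. Then (c) is clear. Let $e\in\T_A$ be an idempotent of rank
$m$. Choose a row $\pi$ and a column $B$ with $\pi|_A=\ker(e)$ and $Ba=\im(e)$. A path from $\pi$ to
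$B$ uses arcs contributed by elements $g_1,\dots,g_k\in U$, in that order. By (T1), the product
$\ol g_1\cdots\ol g_k$ has the same kernel and image as $e$, so some power of it is $e$. Now (d)
follows from Theorem \ref{thm:HM}.

Conversely, assume (c) and (d), and let $g,h\in U$ cover a given row $\pi$ and a given column $B$,
respectively. Choose $\gamma\in I_m$ such that $\ol g\gamma\ol h$ has rank $m$, and write
$\gamma=\ol g_1\cdots\ol g_k$ with $g_i\in U$. Each $g_i$ has level $m$, so by (T1) the sequence
$g,g_1,\dots,g_k,h$ gives a walk from $\pi$ to $B$. As each row has an incoming arc and each column an
outgoing arc, $\Gamma(U)$ is strongly connected.
\end{proof}

Call $V\sub D_m^a$ a \emph{completion} if either
\begin{itemize}
\item $m<r$ and $\Gamma(Z\cup V)$ is strongly connected, or
\item $m=r$, the set $Z\cup V$ covers all rows and columns, and $(\ol Z\cap\Sym_A)\cup\ol V$ generates
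the group $\Sym_A$.
\end{itemize}
Define a number $\delta$ as follows. If $m<r$, put $\delta=0$ when $\Gamma(Z)$ is strongly connected,
and otherwise
\[
\delta=\max(s,t),
\]
where $\Gamma(Z)$ has $s$ initial and $t$ terminal components. If $m=r$, put
\[
\delta=\max(s,t,\rho),
\]
where $Z$ leaves $s$ columns and $t$ rows uncovered, and $\rho\le2$ is the least number of
permutations that must be added to $\ol Z\cap\Sym_A$ to generate the group $\Sym_A$.

\begin{lemma}\label{lem:delta}
The least size of a completion is $\delta$.
\end{lemma}

\begin{proof}
If $m=r$, then $f\mapsto(\ker(f),\im(f),\ol f)$ is a bijection from $D_r^a$ to
$\Rw_r\times\Cl_r\times\Sym_A$. The three requirements concern different coordinates, and the result
follows.

Let $m<r$. Each element of $V$ adds at most one arc, so $|V|\ge\delta$ by Theorem \ref{thm:ET}. By the
same theorem, some $\delta$ new arcs make $\Gamma(Z)$ strongly connected. For each such arc $u\to v$,
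there is a row $\pi$ reachable from $u$ in $\Gamma(Z)$, and a column $B$ from which $v$ is reachable.
Replacing $u\to v$ by $\pi\to B$ preserves strong connectivity. Each of the resulting arcs is
contributed by an element of $D_m^a$.
\end{proof}

Finally, put $\varepsilon=1$ if $m=r\ge2$ and all elements of $S$ of level $r-1$ belong to $P$. Put
$\varepsilon=0$ otherwise.

\begin{lemma}\label{lem:eps}
If $m=r\ge2$ and $\varepsilon=0$, then any $U\sub S$ satisfying \textup{(a)} and \textup{(b)} contains
an element of level $r-1$.
\end{lemma}

\begin{proof}
Let $g\in S\sm P$ have level $r-1$. If $g\in Z$ we are done. If $g\in Z\star Z$, then one of the two
factors has level $r-1$. Otherwise $g\in S\star S\star S$. Then $S$ covers $\ker(g)$ and $\im(g)$, and
$\rank(g)=r$ since $g\notin P$.

Suppose $\pi=\ker(g)$ is not saturated. As $\ell(g)=r-1$, exactly $r-1$ of its $r$ classes meet $A$.
No equivalence $\kappa(f)$ has more than $r$ classes. So $\pi$ is minimal among those covered by $S$,
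and every $f$ covering it has $\kappa(f)=\pi$, and hence level $r-1$. By (a) and (b), $U$ contains
such an $f$.

Suppose instead that $B=\im(g)$ is not separated. Then $|B|=r$ and $|Ba|=r-1$. No set $\iota(f)$ has
more than $r$ points, so in the same way $U$ contains some $f$ with $\iota(f)=B$.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be an admissible subsemigroup of $\TXY$. Then
\[
\rank(S)=|Z|+|\cK|+|\cB|+\delta+\varepsilon .
\]
The minimal generating sets of $S$ are precisely the sets made up of
\begin{itemize}
\item[\textup{(i)}] all elements of $Z$,
\item[\textup{(ii)}] one element from each of the sets $G_\pi$ \textup($\pi\in\cK$\textup) and $G_B$
\textup($B\in\cB$\textup),
\item[\textup{(iii)}] a completion of size $\delta$, and
\item[\textup{(iv)}] one element of $D_{r-1}^a$, if $\varepsilon=1$.
\end{itemize}
\end{thm}

\begin{proof}
The four parts are drawn from disjoint sets, by Lemma \ref{lem:G}. A set of the stated form generates
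$S$ by Proposition \ref{prop:crit}. Here we use Lemma \ref{lem:digraph} if $m<r$, and (T3) with
Lemma \ref{lem:eps} if $m=r\ge2$; condition (d) is trivial if $r=1$.

Conversely, let $U$ be a minimal generating set. It contains $Z$, and so has no element of $Z\star Z$.
By \eqref{eq:split}, the elements of $U\sm Z$ have rank at most $m$. Those of level $m$ therefore lie
in $V=U\cap D_m^a$. Elements of smaller level cover no row or column, and are not mapped into $\Sym_A$.
So $V$ is a completion, by Proposition \ref{prop:crit} and Lemma \ref{lem:digraph}, and
$|V|\ge\delta$ by Lemma \ref{lem:delta}. The set $U$ also meets each $G_\pi$ and $G_B$. If
$\varepsilon=1$, then by (d) and (T3) it has an element of level $r-1$, which lies in $D_{r-1}^a$.
Thus $|U|\ge|Z|+|\cK|+|\cB|+\delta+\varepsilon$. By the first paragraph equality holds, so $U$ has the
stated form.
\end{proof}

\begin{rem}\label{rem:regular}
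For $S=I_m^a$ we have $Z=\cK=\cB=\emptyset$. In $\Gamma(\emptyset)$ the initial components are the
single columns, and the terminal components are the single rows. Hence
\[
\rank(I_m^a)=\max(N_m,M_m)\quad(m<r),\qquad
\rank(P)=\max(N_r,M_r,\rho)+1\quad(r\ge2).
\]
For $X=Y$ these give the ranks in \cite[Theorems 5.18 and 7.4]{DE}; see Lemma \ref{lem:theta}.
\end{rem}

\section{Ideals of $\TXY$}\label{sect:ideals}

We now make Theorem \ref{thm:main} explicit for the ideals of $\T=\TXY$. If $a$ is bijective, then
$\T\cong\T_A$ and the ranks are known, so in this section we assume that it is not. Put
\[
K_m=\{f\in\T:\rank(f)\le m\}\qquad\text{for $1\le m\le\min(p,q)$.}
\]

\begin{thm}\label{thm:ideals}
Let $I$ be any ideal of $\TXY$, and let $m$ be its level. Suppose $I$ covers $u_k$ equivalences with
$k$ classes, and $v_k$ subsets of size $k$. Then $Z$ consists of the elements of $I$ whose kernel or
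image is not covered by $I$, and
\[
\rank(I)=|I|-\sum_{k=1}^rk!\,u_kv_k+u^*+v^*+\delta .
\]
Here $u^*$ is the number of non-saturated equivalences with $m$ classes not covered by $Z$, and $v^*$
is the number of non-separated subsets of size $m$ not covered by $Z$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:adm}, $I$ is admissible. If $g,h\in I$ cover the kernel and image of some $f\in\T$,
then $f=(g\star\widetilde\gamma)\star h\in I\star I$ by Lemma \ref{lem:factor}. With \eqref{eq:mono},
this shows that $I\star I$ is the set of all maps whose kernel and image are covered by $I$. This
gives the description of $Z$, and $|Z|=|I|-\sum_kk!u_kv_k$.

Let $f\in K_m$. Choose $g$ with kernel $\ker(f)$ and separated image, and $h$ with image $\im(f)$ and
saturated kernel. Then $f=g\star\widetilde\gamma\star h$ with $\widetilde\gamma\in I_m^a\sub I$. So
$K_m\sub I$. The same maps $g$ and $h$ show that $K_m$ covers all equivalences with at most $m$
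classes, and all subsets with at most $m$ points.

By this and Lemma \ref{lem:G}, each member of $\cK$ has exactly $m$ classes. Conversely, let $\pi$ be
a non-saturated equivalence with $m$ classes, not covered by $Z$. Take $\sigma\sub\pi$ minimal among
the equivalences covered by $I$. Then $\sigma$ is neither saturated nor covered by $Z$. So
$\sigma\in\cK$, and $\|\sigma\|=m$ forces $\sigma=\pi$. Hence $|\cK|=u^*$. Dually, $|\cB|=v^*$.

It remains to check that $\varepsilon=0$ when $m=r\ge2$. If $a$ is not surjective, take an equivalence
with $r$ classes, exactly $r-1$ of which meet $A$, and a map with this kernel and separated image. If
$a$ is not injective, take $B\sub Y$ with $|B|=r$ and $|Ba|=r-1$, and a map with image $B$ and
saturated kernel. Either map lies in $K_r\sm P$ and has level $r-1$.
\end{proof}

\begin{thm}\label{thm:Km}
For $1\le m\le\min(p,q)$ we have
\[
\rank(K_m)=\begin{cases}
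\displaystyle\St pm+\binom qm-\min(N_m,M_m)&\text{if $m\le r$,}\\[3mm]
\displaystyle\sum_{k=r+1}^mk!\St pk\binom qk&\text{if $m>r$.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $m\le r$. Then $K_m$ has level $m$ and covers the kernels and images of all its elements, so
$Z=\emptyset$. Thus $u^*=\St pm-N_m$ and $v^*=\binom qm-M_m$. Also $\delta=\max(N_m,M_m)$. For $m=r$
this uses $\rho=0$ if $r=1$, and $\rho\le2\le\max(N_r,M_r)$ if $r\ge2$, which holds as $a$ is not
bijective.

Let $m>r$, so that $p,q>r$. Then $K_m$ has level $r$, and $Z=K_m\sm K_r$. Every injection $A\to Y$
extends to a map of rank $r+1$. So $Z$ covers all subsets of size $r$, and $\Sym_A\sub\ol Z$. Next let
$\|\pi\|=r$. Match the $\pi$-classes with the $r$ non-empty fibres of $a$, so that some non-singleton
class is matched with a non-singleton fibre. Send that class onto two points of its fibre, and every
other class to one point of its fibre. This gives $f$ of rank $r+1$ with $\kappa(f)=\pi$. Hence
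$u^*=v^*=\delta=0$ and $\rank(K_m)=|Z|$.
\end{proof}

\begin{rem}
The case $m=p=q$ is \cite[Theorem 4.6]{DE}, and the case $m=\min(p,q)$ is treated in \cite{S2}. For
$m\le r$ the formula can also be extracted from Gray's theorem on non-regular Rees matrix semigroups
\cite{Gray}.

For variants, the ranks found in \cite{DE} do not depend on the $\lambda_x$, but the ranks of ideals
do. In $\T_4^a$ the ideal $K_2$ has rank $9$ if $a=[1,1,2,2]$, and rank $10$ if $a=[1,2,2,2]$, where
we list the images of $1,2,3,4$. Taking $a$ injective or surjective in Theorem \ref{thm:ideals} gives
the ranks of all ideals of the semigroups of transformations with restricted range or restricted
kernel; see \cite{S2} for these identifications.
\end{rem}

\begin{rem}
All digraphs $\Gamma(V)$ with $V\sub D_m^a$ can occur in Theorem \ref{thm:ideals}. Indeed, suppose
$X\ne A$ and all $\lambda_x\ge2$. For $f\in V$, obtain $f'$ by moving the image of one point of
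$X\sm A$ to a different point in the same fibre of $a$. Then $f'$ has rank $m+1$, while $f'a=fa$ and
$f'|_A=f|_A$. So $K_m\cup\{f':f\in V\}$ is an ideal with $Z=\{f':f\in V\}$ and
$\Gamma(Z)=\Gamma(V)$.
\end{rem}

\section{The number of minimal generating sets}\label{sect:count}

In this section we count the sets described in Theorem \ref{thm:main}, first for any admissible $S$ of
level $m$, and then for the semigroups studied in \cite{DE}.

Suppose $m<r$ and $U\sub S$. Call $\cC\sub\Cl_m$ \emph{$U$-closed} if every walk $B\to\pi\to B'$ in
$\Gamma(U)$ with $B\in\cC$ has $B'\in\cC$. By a \emph{chain} we mean a sequence
\[
\ch:\quad\emptyset\ne\cC_1\subsetneq\cdots\subsetneq\cC_l=\Cl_m ,
\]
and we put $\sgn(\ch)=(-1)^{l-1}$. The chain is $U$-closed if all its members are. For a row $\pi$,
let $\ch(\pi)$ be the first member of $\ch$ that contains a column $B$ with $B\perp\pi$. For
$V\sub D_m^a$, the definitions give:
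\begin{equation}\label{eq:closed}
\text{$\ch$ is $V$-closed}\iff\im(f)\in\ch(\ker(f))\text{ for all $f\in V$.}
\end{equation}

\begin{lemma}\label{lem:chain}
Suppose $m<r$ and $U$ covers every row. The sum of $\sgn(\ch)$ over all $U$-closed chains is $1$ if
$\Gamma(U)$ is strongly connected, and $0$ otherwise.
\end{lemma}

\begin{proof}
The columns reachable from a given column form a closed set, and every row has an incoming and an
outgoing arc. So $\Gamma(U)$ is strongly connected if and only if $\Cl_m$ is the only non-empty closed
set. In that case the sum is $1$.

Any two columns $B,B'$ have arcs to a common row. To construct it, pair the points of $Ba\sm B'a$ with
those of $B'a\sm Ba$, take the points of $Ba\cap B'a$ as singletons, and add the rest of $X$ to one of
these $m$ classes. This row has an outgoing arc, whose end lies in every closed set containing $B$ or
$B'$. Hence any two non-empty closed sets meet. Intersections of closed sets are closed, so there is a
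least non-empty closed set $\cC_0$. If $\cC_0\ne\Cl_m$, then inserting or deleting $\cC_0$ is a
sign-reversing involution on the closed chains, and the sum is $0$.
\end{proof}

\begin{thm}\label{thm:count}
An admissible subsemigroup of level $m$ has exactly
\[
C_\delta\cdot|D_{r-1}^a|^{\varepsilon}\cdot\prod_{\pi\in\cK}\|\pi\|!\,M_{\|\pi\|}\cdot
\prod_{B\in\cB}|B|!\,N_{|B|}
\]
minimal generating sets, where the numbers $C_k$ are as follows.
\begin{itemize}
\item[\textup{(i)}] If $m<r$, then
\[
\sum_kC_kz^k=\sum_{\ch\text{ $Z$-closed}}\sgn(\ch)\prod_{\pi\in\Rw_m}
\Big((1+z)^{m!\,|\ch(\pi)|}-\chi_\pi\Big),
\]
where $\chi_\pi=0$ if $Z$ covers $\pi$, and $\chi_\pi=1$ otherwise.
\item[\textup{(ii)}] If $m=r$, and $Z$ leaves $s$ columns and $t$ rows uncovered, then
\[
C_k=\sum_{i=0}^t\sum_{j=0}^s\sum_H(-1)^{i+j}\binom ti\binom sj\mu(H)\binom{(N_r-i)(M_r-j)|H|}{k},
\]
where $H$ runs over the subgroups of $\Sym_A$ containing $\ol Z\cap\Sym_A$.
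\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:G}, it suffices to show that $C_k$ is the number of
completions of size $k$.

For (i), apply Lemma \ref{lem:chain} to $Z\cup V$ for each $V\sub D_m^a$ such that $Z\cup V$ covers
every row. Multiply by $z^{|V|}$ and sum over $V$. A chain contributes only if it is $Z$-closed. By
\eqref{eq:closed}, the sets $V$ for which it contributes are obtained by choosing, for each row $\pi$,
a subset of the $m!|\ch(\pi)|$ maps with kernel $\pi$ and image in $\ch(\pi)$. This subset must be
non-empty if $\chi_\pi=1$.

For (ii), identify $D_r^a$ with $\Rw_r\times\Cl_r\times\Sym_A$. Use inclusion--exclusion on the
uncovered rows and columns, and M\"obius inversion on the subgroup generated by
$(\ol Z\cap\Sym_A)\cup\ol V$.
\end{proof}

From now on we consider variants, so $X=Y$ and $|X|=n$. We write $\Lambda=M_r=\prod_{x\in A}\lambda_x$.
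For a row $\pi$, let $d_\pi$ be the number of columns $B$ with $B\perp\pi$, which is the number of
idempotents with kernel $\pi$. The inequality $N_m\ge M_m$ below is \cite[Lemma 7.2]{DE} when $r<n$.

\begin{lemma}\label{lem:theta}
Let $2\le m\le r$ and $m<n$, and put $\theta=m^n/n^m$. Each column is related by $\perp$ to exactly
$m^{n-m}$ rows, and $d_\pi\le(n/m)^m$ for each row $\pi$. Moreover, $N_m\ge\theta M_m$ and
$N_m\ge M_m$.
\end{lemma}

\begin{proof}
The rows with cross-section $Ba$ correspond to the maps $X\sm Ba\to Ba$. Next, $d_\pi$ is the product
of the numbers $|Fa^{-1}|$ over the $m$ classes $F$ of $\pi$. These numbers have sum $n$, so
$d_\pi\le(n/m)^m$. Counting the pairs $B\perp\pi$ in two ways gives $M_mm^{n-m}\le N_m(n/m)^m$, that
is, $N_m\ge\theta M_m$. Finally, $\theta\ge1$ unless $(m,n)=(2,3)$, in which case $N_2=M_2=r$.
\end{proof}

A \emph{transversal} of $D_m^a$ is a subset containing exactly one element from each row. The next
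theorem answers the question in \cite[Remark 5.20]{DE}.

\begin{thm}\label{thm:countP}
Let $1<r<n$ and $N=r^{n-r}$. The minimal generating sets of $P=\Reg(\TXa)$ are the sets $V\cup\{f\}$,
where $f\in D_{r-1}^a$, and $V$ is a transversal of $D_r^a$ that meets every column and satisfies
$\gen{\ol V}=\Sym_A$. Their number is
\[
\Lambda!\St N\Lambda\cdot\varphi_N(r)\cdot|D_{r-1}^a|,\qquad\text{where}\qquad
|D_{r-1}^a|=(r-1)!\,(r-1)^{n-r}\binom r2\sum_{x\in A}\frac{\Lambda}{\lambda_x}.
\]
\end{thm}

\begin{proof}
Here $Z=\cK=\cB=\emptyset$ and $\varepsilon=1$, while $\delta=N$ because $N\ge\max(\Lambda,2)$. So
Theorem \ref{thm:main} gives the description. A suitable $V$ amounts to a surjection $\Rw_r\to\Cl_r$
together with a map $\Rw_r\to\Sym_A$ whose image generates $\Sym_A$. Finally,
$|D_{r-1}^a|=(r-1)!N_{r-1}M_{r-1}$.
\end{proof}

For example, if $a=[1,2,3,3]$, then $P$ has $6\cdot168\cdot60=60480$ minimal generating sets. The
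formula shows that an exact count for $P$ is equivalent to knowing $\varphi_N(r)$.

\begin{thm}\label{thm:countI}
Let $2\le m<r\le n$. The minimal generating sets of $I_m^a$ are the transversals $V$ of $D_m^a$ for
which $\Gamma(V)$ is strongly connected. Their number, and the number of those that consist of
idempotents, are respectively
\[
m!^{N_m}\sum_{\ch}\sgn(\ch)\prod_{\pi\in\Rw_m}|\ch(\pi)|
\qquad\text{and}\qquad
\sum_{\ch}\sgn(\ch)\prod_{\pi\in\Rw_m}\big|\{B\in\ch(\pi):B\perp\pi\}\big| ,
\]
where the sums are over all chains.
\end{thm}

\begin{proof}
By Remark \ref{rem:regular} and Lemma \ref{lem:theta}, the minimal generating sets are the completions
of size $N_m$. These meet every row, so are transversals. Now sum Lemma \ref{lem:chain} over all
transversals, or over all transversals of idempotents, and use \eqref{eq:closed}.
\end{proof}

\begin{rem}
When $r=n=m+1$, the second sum counts strongly connected tournaments, as it must by \cite{Howie1978}.
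The first shows that $\T_3\sm\Sym_3$ has $6\cdot2^3$ minimal generating sets, and that
$\T_4\sm\Sym_4$ has $1536\cdot6^6$.
\end{rem}

\begin{rem}
The equality $\rank(I_m^a)=\idrank(I_m^a)$ of \cite[Theorem 7.4]{DE} does not extend to all sandwich
semigroups. Let $|X|=7$ and $A=\{1,2,3\}$, with $(\lambda_1,\lambda_2,\lambda_3)=(6,6,1)$. Then
$\rank(I_2^a)=N_2=M_2=48$. There are $16$ rows in which $1$ and $2$ share a class, and $36$ columns
with $Ba=\{1,2\}$. No idempotent lies in one of these rows and one of these columns, so
$\idrank(I_2^a)\ge52$.
\end{rem}

The semigroup $\EXa$ is not admissible, but the same lemmas apply to it. For $1<r<n$, it is the union
of $I_{r-1}^a$ and the rectangular band $\{f\in D_r^a:\ol f=1\}$ \cite[Theorem 6.4]{DE}. If $r=2$, all
its elements are idempotent, and its minimal generating sets are counted in \cite[Theorem 6.9]{DE}.

\begin{thm}\label{thm:countE}
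If $3\le r<n$, then the number of minimal generating sets of $\EXa$ is
\[
\Lambda!\St{r^{n-r}}{\Lambda}\Big[(r-1)!\,(r-1)^{n-r}\Lambda\Big]^{\binom r2}
\sum_{\emptyset\ne A_1\subsetneq\cdots\subsetneq A_l=A}(-1)^{l-1}
\prod_{F\sub A,\ |F|=2}\ \sum_{x\in A(F)}\frac1{\lambda_x},
\]
where $A(F)$ is the first of $A_1,\dots,A_l$ to meet $F$.
\end{thm}

\begin{proof}
For $U\sub\EXa$ put $U_1=U\cap D_r^a$ and $U_2=U\sm U_1$. Then $U$ generates $\EXa$ if and only if
$U_1$ meets all rows and columns of $D_r^a$ and $\ol{U_2}$ generates $I_{r-1}$. Necessity is clear.
For sufficiency, $U_1$ generates the rectangular band and covers the kernel and image of each element
of $I_{r-1}^a$, so Lemma \ref{lem:factor} applies.

For minimal $U$, the set $U_1$ therefore corresponds to a surjection $\Rw_r\to\Cl_r$, which gives the
first factor. Also, $U_2$ is mapped bijectively to a minimal generating set of $I_{r-1}$. By
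Theorem \ref{thm:HM}, such a set has one element of rank $r-1$ for each of the $\binom r2$ possible
kernels. Label such a kernel by its two-point class $F$, and label the image $A\sm\{x\}$ by $x$. The
image is a cross-section of the kernel exactly when $x\in F$. There are
$(r-1)!(r-1)^{n-r}\Lambda/\lambda_x$ elements $f\in P$ for which $\ol f$ has kernel labelled $F$ and
image labelled $x$. Now apply Lemmas \ref{lem:digraph} and \ref{lem:chain} to the ideal $I_{r-1}$ of
$\T_A$, with the identity as sandwich element, and sum over the choices of $U_2$.
\end{proof}

\section{Asymptotic enumeration}\label{sect:asymp}

In this last section we show that the first condition in each of Theorems \ref{thm:countP} and
\ref{thm:countI}, that of being a transversal, almost always implies the others. We keep $X=Y$ and
$|X|=n$. For $2\le m<n$ put
\[
\theta=\frac{m^n}{n^m},\qquad k=\min(m,n-m),\qquad
\eta(n,m)=\binom nm\exp\Big(-\frac{\theta}{2k}\Big).
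\]

\begin{lemma}\label{lem:eta}
For all sufficiently large $n$, and all $2\le m<n$, we have $\eta(n,m)\le e^{-n/12}$.
\end{lemma}

\begin{proof}
Suppose $m\ge n/2$, and put $L=n/(2e)$. Then $\theta=m^k(1+k/m)^{-m}\ge(m/e)^k\ge L^k$. Once $L\ge4$
this is at least $k^2L$. As $\binom nm\le n^k$, we get $\log\eta(n,m)\le k(\log n-n/(4e))$. This is at
most $-n/12$ for large $n$, since $4e<12$.

Suppose $m\le n/2$. The function $\log\theta=n\log m-m\log n$ is concave in $m$, so
$\theta\ge\min(2^n/n^2,(n/4)^{n/2})\ge2n^2$ for large $n$. Then $\eta(n,m)\le2^ne^{-2n}$.
\end{proof}

\begin{thm}\label{thm:random}
Let $2\le m<r\le n$. Form a transversal $V$ of $D_m^a$ by choosing, independently in each row, either
\begin{itemize}
\item[\textup{(i)}] a uniformly random element, or
\item[\textup{(ii)}] a uniformly random idempotent.
\end{itemize}
In each of the two models, $V$ generates $I_m^a$ with probability at least $1-4\eta(n,m)$.
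\end{thm}

\begin{proof}
Write $\eta=\eta(n,m)$. We may assume $\eta<1/4$. Let $f_\pi$ be the element chosen in row $\pi$. We
use Lemma \ref{lem:theta} throughout.

A given column $B$ is missed by $V$ with probability
\[
(1-1/M_m)^{N_m}\le e^{-\theta}\quad\text{in (i)},\qquad
\prod_{\pi:\,B\perp\pi}(1-1/d_\pi)\le e^{-m^{n-m}(m/n)^m}=e^{-\theta}\quad\text{in (ii)}.
\]
Since $M_m\le\binom nm$, the probability that some column is missed is at most $\eta$.

Put $b=\binom rm$. For a family $\cF$ of $m$-subsets of $A$, let $\partial\cF$ be the set of rows that
have a member of $\cF$ as a cross-section. Let $E_\cF$ be the event that $\im(f_\pi)a\in\cF$ for all
$\pi\in\partial\cF$. Suppose $V$ meets every column but does not generate $I_m^a$. Then $\Gamma(V)$ is
not strongly connected, so there is a $V$-closed set $\cC$ with $\emptyset\ne\cC\ne\Cl_m$. The event
$E_\cF$ holds for $\cF=\{Ba:B\in\cC\}$. Moreover $|\cF|<b$, since otherwise $\partial\cF=\Rw_m$, and
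$\cC$ would contain all the chosen images.

Now fix $\cF$ with $0<c=|\cF|<b$, and let $q_\pi$ be the probability that $\im(f_\pi)a\notin\cF$. We
claim that
\begin{equation}\label{eq:claim}
\sum_{\pi\in\partial\cF}q_\pi\ge\frac\theta k\cdot\frac{c(b-c)}b .
\end{equation}

In model (i), we have $q_\pi\ge(b-c)/M_m$. Let each row share a unit of mass equally among its
cross-sections contained in $A$. By symmetry under $\Sym_A$, each $m$-subset of $A$ receives $N_m/b$.
The mass received by $\cF$ all comes from $\partial\cF$, so $|\partial\cF|\ge cN_m/b$. As
$N_m\ge\theta M_m$, \eqref{eq:claim} follows.

In model (ii), let $C\notin\cF$ be an $m$-subset of $A$, with $j(C)$ neighbours in $\cF$ in the Johnson
graph. For some $x\in A\sm C$, at least $j(C)/(r-m)$ of these neighbours have the form
$(C\sm\{y\})\cup\{x\}$. For each such $y$, there are $m^{n-m-1}$ rows with cross-section $C$ in which
$x$ and $y$ share a class. These rows lie in $\partial\cF$, and different $y$ give different rows. For
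each of them, $\im(f_\pi)a=C$ with probability at least $1/d_\pi\ge(m/n)^m$. Summing over $C$ and using
Lemma \ref{lem:Johnson}, we obtain
\[
\sum_{\pi\in\partial\cF}q_\pi\ge\frac{\theta}{m(r-m)}\sum_{C\notin\cF}j(C)
\ge\theta\Big(\frac1m+\frac1{r-m}\Big)\frac{c(b-c)}b .
\]
The expression in parentheses is at least $1/k$, as $r\le n$. This proves \eqref{eq:claim}.

By independence and \eqref{eq:claim},
\[
\Pr(E_\cF)=\prod_{\pi\in\partial\cF}(1-q_\pi)\le\exp\Big(-\frac{\theta}{2k}\min(c,b-c)\Big).
\]
There are at most $b^{\min(c,b-c)}$ families of size $c$, and $b\le\binom nm$. Hence the probability
that $V$ fails to generate is at most $\eta+2\sum_{i\ge1}\eta^i\le4\eta$.
\end{proof}

\begin{cor}\label{cor:asymp}
There is an absolute constant $c>0$ for which the following hold as $n\to\infty$, uniformly in $a$
and $m$.
\begin{itemize}
\item[\textup{(i)}] For $2\le m<r\le n$, the number of minimal generating sets of $I_m^a$ is
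\[
\big(1-O(e^{-cn})\big)\,(m!\,M_m)^{N_m}.
\]
\item[\textup{(ii)}] For $2\le m<r\le n$, the number of minimal idempotent generating sets of $I_m^a$ is
\[
\big(1-O(e^{-cn})\big)\prod_{\emptyset\ne F\sub A}|Fa^{-1}|^{\,m^{n-r}\St{r-|F|}{m-1}}.
\]
\item[\textup{(iii)}] For $1<r<n$, the number of minimal generating sets of $\Reg(\TXa)$ is
\[
\big(1-O(e^{-cn})\big)\,|D_{r-1}^a|\,(r!\,\Lambda)^{r^{n-r}}.
\]
\end{itemize}
\end{cor}

\begin{proof}
There are $(m!M_m)^{N_m}$ transversals of $D_m^a$, of which $\prod_\pi d_\pi$ consist of idempotents.
A non-empty set $F\sub A$ is a class of $\pi|_A$ for exactly $m^{n-r}\St{r-|F|}{m-1}$ rows $\pi$, so
$\prod_\pi d_\pi$ is the product in (ii). Parts (i) and (ii) now follow from Theorem \ref{thm:random}
and Lemma \ref{lem:eta}.

For (iii) we use Theorem \ref{thm:countP}, with $N=r^{n-r}\ge n-1$. By Lemma \ref{lem:theta}, the
proportion of maps $\Rw_r\to\Cl_r$ that are not surjective is at most
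$\Lambda e^{-N/\Lambda}\le\eta(n,r)$. An $N$-tuple of permutations contains $\lfloor N/2\rfloor$
disjoint pairs, so \eqref{eq:Dixon} gives $1-\varphi_N(r)/r!^N\le(1-c_0)^{\lfloor N/2\rfloor}$.
\end{proof}

\begin{rem}
For $r=n$, parts (i) and (ii) concern the ideals of $\T_X$ studied by Howie and McFadden. When also
$m=n-1$, model (ii) is a random tournament, and we recover the theorem of Moon and Moser \cite{MM}. In
a random tournament, a given vertex has no outgoing arc with probability $2^{1-n}$. So the uniform
error term in part (ii) is best possible apart from the value of $c$.
\end{rem}

\end{document}
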